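\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\D{\mathcal D}
\def\K{\mathcal K}
\def\er{\mathbb R}
\def\ep{\varepsilon}
\def\f{\boldsymbol{f}}
\def\h{\boldsymbol{h}}
\def\uu{\boldsymbol{u}}
\def\di{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\setsep}{;\,}

\title{Uniqueness of transferred measures without disintegration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{vector measures; Choquet order; strict convexity; simplexoid}
\subjclass[2010]{46G10; 46A55; 28A35}

\begin{document}

\begin{abstract}
Let $K$ be a compact space and $E$ a Banach space. Kalenda and Spurn\'y proved that each functional on $C(K,E)$ has exactly one positive representing measure of the same norm on $K\times B_{E^*}$ if and only if $E^*$ is strictly convex. They also proved that it always has exactly one such measure minimal in Batty's order if and only if $B_{E^*}$ is a simplexoid. We give short proofs of both theorems in full generality, using no disintegration, lifting, selection theorem or separable reduction. We also simplify the description of Batty's order by means of the Choquet order.
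\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Hahn--Banach and Riesz, a functional on a space of continuous functions is given by a measure of the same norm. Choquet theory compares these measures and asks when a distinguished one is unique. For real functions this leads to simplices \cite{alfsen}, and for complex functions to simplexoids \cite{fuhr-phelps,phelps}.

For functions on a compact space $K$ with values in a Banach space $E$, one passes to the scalar case by the isometry
$$T:C(K,E)\to C(K\times B_{E^*}),\qquad T\f(t,x^*)=x^*(\f(t)).$$
A functional $\mu\in C(K,E)^*=M(K,E^*)$ is then represented by the members of
$$N(\mu)=\{\nu\in M_+(K\times B_{E^*})\setsep T^*\nu=\mu,\ \norm{\nu}=\norm{\mu}\}.$$
Batty \cite{batty} constructed a canonical element $W\mu\in N(\mu)$ and introduced an order $\prec_{\D}$ in which it is the largest one. He proved that $N(\mu)=\{W\mu\}$ if $E$ is separable and reflexive and both $E$ and $E^*$ are strictly convex.

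Kalenda and Spurn\'y \cite{KS} settled the uniqueness questions for all $K$ and $E$. All the sets $N(\mu)$ are singletons exactly when $E^*$ is strictly convex \cite[Theorem 4.4]{KS}. Each of them has a unique $\prec_{\D}$-minimal element exactly when $B_{E^*}$ is a simplexoid \cite[Theorem 5.23]{KS}. They also described $\prec_{\D}$ by the Choquet order \cite[Theorems 5.11 and 5.13]{KS}. Their proofs combine disintegration, weak$^*$ densities, Michael's selection theorem, separable reduction, liftings and a quantitative separation lemma. The sequel \cite[Section 11]{KS2} applies these methods to subspaces of $C(K,E)$.

We prove the two uniqueness theorems (Theorems~\ref{t:strict} and~\ref{t:simplexoid}) and the description of the order (Theorem~\ref{t:order}) directly, without using any result of \cite{KS}. There are two ideas.

The first is that a single sequence $(\uu_n)$ norming $\mu$ satisfies $T\uu_n\to1$ almost everywhere for all $\nu\in N(\mu)$ simultaneously. If $E^*$ is strictly convex, the set of convergence is a graph over $K$, and uniqueness follows at once. In general, writing $T\uu_n$ in place of the constant $1$ turns concave functions into superlinear ones, and this identifies the order. Such a set of convergence occurs, for one measure on $B_{E^*}$, in the proof of \cite[Lemma 5.5]{KS}. The new point is to use it on the product, for all of $N(\mu)$.

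The second is to replace conditional measures by the measures $\nu(A\times\cdot)$, where $A\subset K$ is Borel. For fixed $A$ they all dominate one measure carried by the sphere, so the classical Choquet--Meyer argument applies to them.

Kernels appear only in Section~\ref{s:kernels}, on which the uniqueness theorems do not depend. There we recover \cite[Theorem 5.13]{KS} and a formula for $W\mu$. We also show that \cite[Theorem 5.20]{KS} fails for some nonseparable $E$, and that \cite[Proposition 2.10]{KS}, which is used in the original proof of the simplexoid theorem, fails for Borel functions. All references to \cite{KS} concern its arXiv version; we have not compared these two statements with the journal version.

\section{Preliminaries}

We fix notation and recall the classical facts we need. Throughout, $K$ is a nonempty compact Hausdorff space and $E\ne\{0\}$. We write $B$ for the ball $B_{E^*}$ with the weak$^*$ topology and $S$ for the unit sphere of $E^*$. Scalar measures are Radon, $\lambda(f)$ means $\int f\di\lambda$, and $(\varphi\otimes g)(t,x^*)=\varphi(t)g(x^*)$.

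\subsection{Reduction to real scalars}
If $E$ is complex, taking real parts identifies $E^*$ and $C(K,E)^*$ with the duals of the underlying real spaces. This preserves norms, weak$^*$ topologies, convex combinations and the sets $N(\mu)$. Hence we may and do assume that $E$ is real.

\subsection{Choquet theory on the dual ball}
For $\lambda_1,\lambda_2\in M_+(B)$, the Choquet order $\lambda_1\prec\lambda_2$ means that $\lambda_1(g)\le\lambda_2(g)$ for all continuous convex $g$. It is a partial order, and every measure is dominated by a maximal one. For $g\in C(B)$ let $g^*$ be the infimum of the continuous concave functions $k\ge g$, and let $g_*=-(-g)^*$.

Recall that a Radon integral commutes with the infimum of a downward directed bounded family of continuous functions. In particular, $\lambda(g^*)$ is the infimum of $\lambda(k)$ over the above $k$. The following facts are in \cite[Chapter I]{alfsen}.

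\begin{enumerate}[(C1)]
\item A bounded upper semicontinuous concave function on $B$ is the infimum of the strictly larger functions $x^*\mapsto x^*(x)+c$, where $x\in E$, $c\in\er$. If it is continuous, it is a uniform limit of finite minima of such functions. Consequently, the inequality defining $\prec$ extends to bounded lower semicontinuous convex functions.
\item For $g\in C(B)$, the value $g^*(x^*)$ is the maximum of $\lambda(g)$ over the probabilities $\lambda$ with barycenter $x^*$. The finitely supported ones are weak$^*$ dense among these probabilities.
\item (Mokobodzki) A measure $\lambda$ is maximal if and only if $\lambda(g)=\lambda(g^*)$ for all continuous convex $g$. Hence maximal measures form a convex cone, and $\lambda'$ is maximal whenever $0\le\lambda'\le\lambda$ with $\lambda$ maximal.
\end{enumerate}

A convex set $F$ is a \emph{simplex} if the cone with base $F\times\{1\}$ is a lattice in its own order. The ball $B$ is a \emph{simplexoid} if all its proper faces are simplices. The next fact goes back to \cite[Theorem 3.11]{fuhr-phelps}; we include the standard proof.

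\begin{fact}\label{f:FP}
$B$ is a simplexoid if and only if each $x^*\in S$ is the barycenter of only one maximal probability.
\end{fact}

\begin{proof}
Let $B$ be a simplexoid and $x^*\in S$. The face generated by $x^*$ lies in $S$, so it is a simplex. It carries all finitely supported probabilities with barycenter $x^*$. By the Riesz decomposition property these are upward directed by $\prec$. By (C2), a cluster point of this net dominates every probability with barycenter $x^*$, so it is the only maximal one.

Conversely, assume uniqueness and let $F$ be a proper face. Then $F\subset S$, so $F$ is affinely isomorphic to the set of maximal probabilities with barycenter in $F$. By (C3) this set generates a hereditary subcone of $M_+(B)$, and such a cone is a lattice.
\end{proof}

\subsection{The sets $N(\mu)$}
By Singer's theorem (see \cite{hensgen}), $C(K,E)^*$ is the space $M(K,E^*)$ of regular $E^*$-valued Borel measures of bounded variation, with $\norm\mu=\abs\mu(K)$.

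The set $N(\mu)$ is weak$^*$ compact. It is nonempty, since the functional $T\f\mapsto\int\f\di\mu$ is dominated by the sublinear functional $f\mapsto\norm\mu\max f$ on $C(K\times B)$, and any dominated extension is a positive measure of mass $\norm\mu$.

For $\nu\in M_+(K\times B)$ and Borel $A\subset K$ define $\nu^A\in M_+(B)$ by
$$\nu^A(C)=\nu(A\times C).$$
These measures determine $\nu$, because the functions $\varphi\otimes g$ are linearly dense in $C(K\times B)$. If $\nu\in N(\mu)$, then
\begin{equation}\label{eq:mass}
\int x^*(x)\di\nu^A(x^*)=\mu(A)(x)\quad(x\in E),\qquad \nu^A(B)=\abs\mu(A).
\end{equation}
Indeed, both sides of the first equality are Radon measures in $A$, and testing $T^*\nu=\mu$ on the functions $\varphi\cdot x$ shows that they agree. Hence $\norm{\mu(A)}\le\nu(A\times B)$ for all $A$, and so $\abs\mu(A)\le\nu(A\times B)$. The total masses coincide, which gives the second equality.

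\section{A common carrier and strict convexity}

In this section we prove the first uniqueness theorem. The only tool is the following lemma.

\begin{lemma}\label{l:carrier}
Let $\mu\in M(K,E^*)$. Choose $\uu_n\in C(K,E)$ with $\norm{\uu_n}\le1$ and $\int\uu_n\di\mu\ge\norm\mu-2^{-n}$. Then the Borel set
$$G=\{(t,x^*)\in K\times B\setsep x^*(\uu_n(t))\to1\}$$
carries every $\nu\in N(\mu)$, and its sections $G_t$ are convex subsets of $S$.
\end{lemma}

\begin{proof}
The functions $1-T\uu_n$ are nonnegative, and
$$\nu(1-T\uu_n)=\norm\mu-\int\uu_n\di\mu\le2^{-n}.$$
Thus their sum is finite $\nu$-almost everywhere, so $\nu$ is carried by $G$. The sections are convex by linearity, and they lie in $S$ because $\norm{\uu_n(t)}\le1$.
\end{proof}

About Batty's operator $W$ we need here only that $W\mu\in N(\mu)$ for every $\mu$ (see \cite[Proposition 3.3]{batty}), and this only for condition $(3)$ below.

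\begin{thm}\label{t:strict}
The following assertions are equivalent.
\begin{enumerate}[$(1)$]
\item $E^*$ is strictly convex.
\item $N(\mu)$ is a singleton for each $\mu\in M(K,E^*)$.
\item $WT^*\nu=\nu$ whenever $\nu\in M_+(K\times B)$ and $\norm{T^*\nu}=\norm\nu$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\implies(2)$: Take $G$ from Lemma~\ref{l:carrier}. By strict convexity each $G_t$ has at most one point. So if $L\subset G$ is compact and $A$ is its projection to $K$, then $L=G\cap(A\times B)$. For every $\nu\in N(\mu)$ we get from \eqref{eq:mass}
$$\nu(L)=\nu(A\times B)=\abs\mu(A).$$
Thus all elements of $N(\mu)$ agree on compact subsets of their common carrier $G$. By inner regularity they coincide.

$(2)\implies(1)$: We use Batty's example \cite[p.~540]{batty}. If $x^*=\frac12(y^*+z^*)$ with distinct $x^*,y^*,z^*\in S$, and $t\in K$, then both $\ep_{(t,x^*)}$ and $\frac12(\ep_{(t,y^*)}+\ep_{(t,z^*)})$ belong to $N(\ep_t\otimes x^*)$.

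$(2)\Longleftrightarrow(3)$: Condition $(3)$ says that $N(\mu)=\{W\mu\}$ for each $\mu$.
\end{proof}

\section{The order structure of $N(\mu)$}

We now turn to the second uniqueness theorem. We first describe the order, then its minimal elements, and finally decide when there is only one of them.

\subsection{Comparison with the Choquet order}
Batty's cone $\D$ consists of the functions $f:K\times E^*\to\er$ that are superlinear in the second variable and are bounded and upper semicontinuous on $K\times B$. The relation $\nu_1\prec_{\D}\nu_2$ means that $\nu_1(f)\le\nu_2(f)$ for all $f\in\D$. As in \cite{KS}, let $\K$ be the cone of those $f\in C(K\times B)$ that are concave in the second variable.

\begin{thm}\label{t:order}
For $\nu_1,\nu_2\in N(\mu)$ the following assertions are equivalent.
\begin{enumerate}[$(1)$]
\item $\nu_1\prec_{\D}\nu_2$.
\item $\nu_2^A\prec\nu_1^A$ for each Borel set $A\subset K$.
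\item $\nu_1(f)\le\nu_2(f)$ for each $f\in\K$.
\end{enumerate}
In particular, $\prec_{\D}$ is a partial order on $N(\mu)$.
\end{thm}

\begin{proof}
$(1)\implies(2)$: Let $k(x^*)=\min_{j\le m}(x^*(x_j)+c_j)$ and let $\varphi\in C(K)$ be nonnegative. With $\uu_n$ and $G$ from Lemma~\ref{l:carrier}, the functions
$$f_n(t,x^*)=\varphi(t)\min_{j\le m}x^*\bigl(x_j+c_j\uu_n(t)\bigr)$$
belong to $\D$ and converge boundedly to $\varphi\otimes k$ on $G$. Hence $\nu_1(\varphi\otimes k)\le\nu_2(\varphi\otimes k)$. Both measures project onto $\abs\mu$, so letting $\varphi\to\chi_A$ in $L^1(\abs\mu)$ gives $\nu_1^A(k)\le\nu_2^A(k)$. By (C1) this extends to all continuous concave $k$.

$(2)\implies(3)$: The map $t\mapsto f(t,\cdot)\in C(B)$ is norm continuous. So $f$ is a uniform limit of finite sums $\sum_j\chi_{A_j}\otimes f(t_j,\cdot)$ with Borel $A_j$, and $(2)$ applies to each summand.

$(3)\implies(1)$: Let $f\in\D$. The family $\{k\in\K\setsep k\ge f\}$ is downward directed, so it suffices to show that its infimum is $f$. Let $c>f(s,y^*)$. By (C1) there is a continuous affine $a>f(s,\cdot)$ on $B$ with $a(y^*)<c$. The set $\{f\ge1\otimes a\}\subset K\times B$ is compact and its projection to $K$ misses $s$. Take a continuous $\varphi:K\to[0,1]$ vanishing on this projection with $\varphi(s)=1$. Then
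$$k(t,x^*)=\varphi(t)a(x^*)+(1-\varphi(t))\sup_{K\times B}f$$
satisfies $k\in\K$, $k\ge f$ and $k(s,y^*)<c$.

Finally, antisymmetry follows from $(2)$, as the measures $\nu^A$ determine $\nu$.
\end{proof}

\subsection{Minimal measures}
Minimality depends only on the projection $\nu^K$ of $\nu$ to $B$. This is an integrated form of \cite[Theorem 5.15]{KS}, and the proof adapts the usual proof of Mokobodzki's criterion.

\begin{prop}\label{p:minimal}
Each $N(\mu)$ has a $\prec_{\D}$-minimal element. A measure $\nu\in N(\mu)$ is $\prec_{\D}$-minimal if and only if $\nu^K$ is a maximal measure on $B$.
\end{prop}

\begin{proof}
The sets $\{\nu'\in N(\mu)\setsep\nu'\prec_{\D}\nu\}$ are compact by condition $(3)$ of Theorem~\ref{t:order}. So Zorn's lemma provides a minimal element.

Let $\nu^K$ be maximal and let $\omega\in N(\mu)$ satisfy $\omega\prec_{\D}\nu$. Each $\nu^A\le\nu^K$ is maximal by (C3), and $\nu^A\prec\omega^A$. Hence $\nu^A=\omega^A$ for all $A$, that is, $\omega=\nu$.

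Conversely, let $\nu$ be minimal and let $g\in C(B)$ be convex. The formula
$$q(f)=\inf\{\nu(k)\setsep k\in\K,\ k\ge f\}$$
defines a sublinear functional on $C(K\times B)$. Take a linear $\omega\le q$ with $\omega(1\otimes g)=q(1\otimes g)$. Since $q(f)\le0$ for $f\le0$, the functional $\omega$ is a positive measure. We have $\omega\le\nu$ on $\K$, and $\K$ contains $\pm1$ and all $\pm T\f$. So $\omega\in N(\mu)$ and $\omega\prec_{\D}\nu$, whence $\omega=\nu$. Any $k\in\K$ above $1\otimes g$ is above $1\otimes g^*$. Therefore
$$\nu^K(g)=q(1\otimes g)\ge\nu^K(g^*),$$
and $\nu^K$ is maximal by (C3).
\end{proof}

\subsection{Uniqueness of minimal measures}
We need two lemmata. The first uses the familiar martingale of averages of a vector measure.

\begin{lemma}\label{l:below}
Let $\mu\in M(K,E^*)$ and let $A\subset K$ be Borel. There is $\gamma\in M_+(B)$ carried by $S$ such that $\gamma\prec\nu^A$ for all $\nu\in N(\mu)$.
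\end{lemma}

\begin{proof}
For a finite Borel partition $P$ of $A$ put
$$\gamma_P=\sum_{C\in P,\ \abs\mu(C)>0}\abs\mu(C)\,\ep_{\mu(C)/\abs\mu(C)}.$$
By \eqref{eq:mass} and Jensen's inequality, $\gamma_P\prec\gamma_Q\prec\nu^A$ whenever $Q$ refines $P$ and $\nu\in N(\mu)$. So a weak$^*$ cluster point $\gamma$ of the net $(\gamma_P)$ satisfies $\gamma_P\prec\gamma\prec\nu^A$ for all $P$ and $\nu$. The norm is convex and lower semicontinuous, hence
$$\int\norm{x^*}\di\gamma\ge\sup_P\int\norm{x^*}\di\gamma_P=\sup_P\sum_{C\in P}\norm{\mu(C)}=\abs\mu(A)=\gamma(B).$$
Thus $\gamma$ is carried by $S$.
\end{proof}

The second is the envelope argument of Choquet and Meyer (cf.\ \cite[Section II.3]{alfsen}), carried out on the sphere.

\begin{lemma}\label{l:above}
If $B$ is a simplexoid and $\gamma\in M_+(B)$ is carried by $S$, then only one maximal measure dominates $\gamma$.
\end{lemma}

\begin{proof}
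Let $g\le k$ be continuous functions on $B$, with $g$ convex and $k$ concave. If $x^*\in S$, the unique maximal probability $m$ with barycenter $x^*$ dominates all probabilities with this barycenter. So (C2) gives
$$g^*(x^*)=m(g)\le m(k)=k_*(x^*).$$
Now let $\lambda_1,\lambda_2$ be maximal measures dominating $\gamma$. By (C1),
$$\lambda_1(g)\le\lambda_1(g^*)\le\gamma(g^*)\le\gamma(k_*)\le\lambda_2(k_*)\le\lambda_2(k).$$
Taking the infimum over $k$ yields $\lambda_1(g)\le\lambda_2(g^*)=\lambda_2(g)$. Hence $\lambda_1\prec\lambda_2$, and so $\lambda_1=\lambda_2$.
\end{proof}

\begin{thm}\label{t:simplexoid}
The following assertions are equivalent.
\begin{enumerate}[$(1)$]
\item $B$ is a simplexoid.
\item For each $\mu\in M(K,E^*)$ the set $N(\mu)$ has exactly one $\prec_{\D}$-minimal element.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\implies(2)$: A minimal element exists by Proposition~\ref{p:minimal}. Let $\nu_1,\nu_2$ be minimal and let $A\subset K$ be Borel. The measures $\nu_i^A\le\nu_i^K$ are maximal by Proposition~\ref{p:minimal} and (C3). Both dominate the measure $\gamma$ of Lemma~\ref{l:below}, so they are equal by Lemma~\ref{l:above}. As $A$ was arbitrary, $\nu_1=\nu_2$.

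$(2)\implies(1)$: We argue as in \cite{KS}. Let $\lambda_1,\lambda_2$ be maximal probabilities with the same barycenter $x^*\in S$, and let $t\in K$. By Proposition~\ref{p:minimal} both measures $\ep_t\times\lambda_i$ are minimal in $N(\ep_t\otimes x^*)$. So $\lambda_1=\lambda_2$, and Fact~\ref{f:FP} applies.
\end{proof}

\section{Consequences for disintegration kernels}\label{s:kernels}

This section translates the above results into the language of \cite{KS}. Let $\mu\ne0$, and regard $\abs\mu$ as a complete measure. A \emph{disintegration kernel} of $\nu\in N(\mu)$ is a family $(\nu_t)_{t\in K}$ of Radon probabilities on $B$ such that
\begin{equation}\label{eq:kernel}
\nu(A\times C)=\int_A\nu_t(C)\di\abs\mu(t)\quad\text{for all Borel }A\subset K,\ C\subset B.
\end{equation}
Uniform approximation by step functions then gives $\nu(f)=\int\nu_t(f(t,\cdot))\di\abs\mu(t)$ for $f\in C(K\times B)$, so this agrees with the definition in \cite{KS}.

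The lifting theorem \cite[Chapter IV]{IT} provides a positive linear map $\rho$, with $\rho(1)=1$, which assigns to each class in $L^\infty(\abs\mu)$ a bounded function in that class. We use it to build kernels by the classical method of A.~and C.~Ionescu Tulcea.

\begin{thm}\label{t:kernel}
Disintegration kernels can be assigned to the measures in $N(\mu)$ so that $\nu_1\prec_{\D}\nu_2$ if and only if $\nu_{2,t}\prec\nu_{1,t}$ for every $t\in K$.
\end{thm}

\begin{proof}
For a bounded Borel function $g$ on $B$ let $D_\nu g\in L^\infty(\abs\mu)$ be the density of $A\mapsto\nu^A(g)$. The operator $D_\nu$ is positive and linear, and $D_\nu1=1$. So the formula $\nu_t(g)=\rho(D_\nu g)(t)$, $g\in C(B)$, defines Radon probabilities $\nu_t$.

Let $U\subset B$ be open. Choose an increasing sequence of continuous functions $0\le g_n\le\chi_U$ with $\nu^K(g_n)\to\nu^K(U)$. Since $\nu_t(U)$ is the supremum of $\nu_t(g)$ over continuous $g\le\chi_U$, we have
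$$\sup_n\rho(D_\nu g_n)(t)\le\nu_t(U)\le\rho(D_\nu\chi_U)(t),\qquad t\in K.$$
Both outer terms have integral $\nu^K(U)$, so all three agree almost everywhere. This proves \eqref{eq:kernel} for open $C$, and Dynkin's lemma extends it to Borel $C$.

By Theorem~\ref{t:order}, $\nu_1\prec_{\D}\nu_2$ means that $D_{\nu_2}g\le D_{\nu_1}g$ for all continuous convex $g$. This inequality holds if and only if $\nu_{2,t}(g)\le\nu_{1,t}(g)$ for all $t$.
\end{proof}

By \eqref{eq:mass}, the barycenter $\h(t)$ of the measure $\nu_t$ just constructed does not depend on $\nu\in N(\mu)$. This gives a formula for $W\mu$ (cf.\ \cite[Corollary 4.2]{KS}).

\begin{cor}\label{c:W}
$W\mu(f)=\int f(t,\h(t))\di\abs\mu(t)$ for each $f\in C(K\times B)$.
\end{cor}

\begin{proof}
The integrand is measurable if $f=\varphi\otimes1$ or $f(t,x^*)=x^*(x)$, and hence for all $f$ by the Stone--Weierstrass theorem. So the right-hand side defines a positive measure $\omega$. By Jensen's inequality, $\nu\le\omega$ on $\K$ for each $\nu\in N(\mu)$. Hence $\omega\in N(\mu)$, and it is the $\prec_{\D}$-largest element. By \cite[Lemma 4.1]{batty} the largest element is $W\mu$.
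\end{proof}

According to \cite[Theorem 5.20]{KS}, $\nu$ is minimal if and only if it has a kernel consisting of maximal measures. The `if' part follows from Proposition~\ref{p:minimal}, since $\nu^K(g^*-g)=\int\nu_t(g^*-g)\di\abs\mu(t)$.

So does the `only if' part for separable $E$. In that case maximal measures are those carried by the Borel set of extreme points of $B$. So almost all $\nu_t$ are maximal by \eqref{eq:kernel}, and the others may be redefined. For general $E$ the `only if' part fails, as the following variant of the Bishop--de Leeuw porcupine construction shows.

\begin{example}\label{ex}
For $K=[0,1]$ and a suitable $E$, there is a $\prec_{\D}$-minimal measure $\nu$ such that, in each of its disintegration kernels, almost every $\nu_t$ is not maximal.
\end{example}

\begin{proof}
Let $E=C[0,1]\times c_0([0,1])$ with $\norm{(u,v)}=\sup_s(\abs{u(s)}+\abs{v(s)})$. Put $d_s(u,v)=u(s)$ and $e_s(u,v)=v(s)$. Then $d_s\pm e_s\in B$, so $d_s$ is not extreme. Let $\nu$ be the image of Lebesgue measure under the continuous map $s\mapsto(s,d_s)$, and let $\mu=T^*\nu$. Testing on the constant function with value $(1,0)$ shows that $\nu\in N(\mu)$.

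Fix $s$ and put $w=(1-\abs{\,\cdot-s},0)\in E$. Any probability with barycenter $d_s$ is carried by $F=\{x^*\in B\setsep x^*(w)=1\}$. If $z=(u,v)$ vanishes near $s$, then $\norm{w\pm\tau z}\le1$ for small $\tau>0$, so every $x^*\in F$ annihilates $z$. Such $z$ are dense in $\ker d_s\cap\ker e_s$. It follows that $F$ is the segment $[d_s-e_s,d_s+e_s]$. By (C2), each continuous convex $g$ therefore satisfies
$$g^*(d_s)\le\max\{g(d_s-e_s),g(d_s+e_s)\}.$$
The function $g$ is uniformly continuous, and each weak$^*$ neighborhood of $0$ contains all but finitely many $e_s$. So $g^*(d_s)=g(d_s)$ for all but countably many $s$. Thus $\nu^K$ is maximal and $\nu$ is minimal.

Let $(\nu_t)$ be any kernel of $\nu$. For each closed interval $I\subset[0,1]$ with rational endpoints, \eqref{eq:kernel} gives $\nu_t(\{d_s\setsep s\in I\})=\chi_I(t)$ almost everywhere. Hence $\nu_t=\ep_{d_t}$ for almost all $t$, and this measure is not maximal.
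\end{proof}

In this example, for each $s$ we have $\nu_t(\{d_s\})=0$ for almost all $t$. Yet no kernel satisfies this for all $s$ and $t$. So the passage from `almost everywhere' to `everywhere' in \cite[Proposition 2.10]{KS} is not available for Borel functions. The proof of Theorem~\ref{t:kernel} uses it only for continuous ones.

\section{Overview of the results}

We summarize what holds for an arbitrary compact space $K$ and an arbitrary real or complex Banach space $E$.

\begin{itemize}
\item One Borel set, whose sections are convex subsets of the sphere, carries all of $N(\mu)$. Hence the sets $N(\mu)$ are singletons exactly when $E^*$ is strictly convex (Theorem~\ref{t:strict}).
\item Batty's order is the reversed Choquet order of the measures $\nu^A$ (Theorem~\ref{t:order}), and also of suitably chosen kernels (Theorem~\ref{t:kernel}).
\item A measure in $N(\mu)$ is minimal exactly when its projection to $B_{E^*}$ is maximal (Proposition~\ref{p:minimal}). It need not have a kernel of maximal measures (Example~\ref{ex}).
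\item Minimal measures are always unique exactly when $B_{E^*}$ is a simplexoid (Theorem~\ref{t:simplexoid}).
\end{itemize}

\end{document}
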